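\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gr}{\mathcal G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bb}{\mathbf b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\alp}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\rc}{\rho^{\vee}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Crystals of Mirkovi\'c--Vilonen cycles]{Crystals of
Mirkovi\'c--Vilonen cycles without perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The affine Grassmannian $G(\cK)/G(\cO)$ of a complex reductive group $G$
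contains, for each dominant coweight $\lam$, a finite collection
$\bB^G(\lam)$ of subvarieties, the Mirkovi\'c--Vilonen cycles. Braverman and
Gaitsgory \cite{BG} proved that these sets form a closed family of highest
weight crystals for the Langlands dual group, and they decomposed the tensor
products by means of convolution. Their proof, like the later treatments by
perfect bases (cf.\ \cite{BKK}, \cite{BGL}), depends on the geometric Satake
equivalence. Other approaches match the cycles with a combinatorial model,
such as galleries (cf.\ \cite{GL}, \cite{BaG}), polytopes
(cf.\ \cite{Kam1}) or paths (cf.\ \cite{XZ}).

We give a short proof of both theorems of \cite{BG} which uses no sheaves, no
representations of the dual group and no combinatorial model. The point is
that a cycle killed by $e_i$ is stable under $M_i(\cO)$, where $M_i$ is the
$i$-th Levi subgroup of semisimple rank one. A cycle killed by all the $e_i$
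is therefore a whole $G(\cO)$-orbit. The dimension estimates of
Mirkovi\'c--Vilonen and Lusztig are not assumed: the upper bounds that we need
come out of the same argument.
\end{abstract}

\maketitle

\section{Preliminaries on crystals}

\subsection{Notation}
We fix a connected complex reductive group $G$ and a Borel subgroup $B=TN$.
Write $\Lam$ for the coweight lattice of $T$ and $\Lam^+$ for the set of
dominant coweights. As in \cite{BG}, the simple \emph{coroots} are denoted by
$\alp_i$ and the simple \emph{roots} by $\alp_i^\vee$, for $i\in I$. The half
sum of the positive roots is $\rc$, so that $\la\alp_i,\rc\ra=1$.

Varieties are reduced and of finite type over $\CC$, but may be reducible.
Subvarieties are locally closed, and irreducible sets are non-empty.

\subsection{Normal crystals}\label{crystals}
All our crystals are finite and normal in the sense of \cite{BG}
(semi-normal in the terminology of \cite{K}). Such a crystal amounts to a
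finite set $\bB$, a map $\wt:\bB\to\Lam$ and, for each $i\in I$, a partition
of $\bB$ into \emph{$i$-strings}. An $i$-string is a sequence
$(\bb_0,\dots,\bb_l)$ such that, for some $\nu\in\Lam$,
$$\wt(\bb_k)=\nu-k\alp_i,\qquad l=\la\nu,\alp_i^\vee\ra.$$
The usual structure maps are $e_i\bb_k=\bb_{k-1}$, $f_i\bb_k=\bb_{k+1}$,
$\eps_i(\bb_k)=k$ and $\phi_i(\bb_k)=l-k$, where $\bb_{-1}=\bb_{l+1}=0$.

A crystal has \emph{highest weight $\lam$} if it is generated under the $f_i$
by an element $\bb_\lam$ of weight $\lam$ which is killed by all the $e_i$. By
finiteness, any element of a crystal can be raised by the $e_i$ until all of
them kill it. So a non-empty crystal in which at most one element is killed by
all the $e_i$ is a highest weight crystal.

\subsection{Tensor products}
The tensor product $\bB_1\otimes\bB_2$ (cf.\ \cite{K}) is the normal crystal
on the set $\bB_1\times\bB_2$ in which weights add, and $e_i$ acts on the
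first factor of $\bb_1\otimes\bb_2$ if $\phi_i(\bb_1)\geq\eps_i(\bb_2)$ and on
the second one otherwise. It satisfies
\begin{equation}\label{eps-tensor}
\eps_i(\bb_1\otimes\bb_2)=
\max\{\eps_i(\bb_1),\ \eps_i(\bb_2)-\la\wt(\bb_1),\alp_i^\vee\ra\}.
\end{equation}
(In \cite{BG} the factors are written in the opposite order. We check in
Sect.~\ref{order} that our results hold with either convention.)

\begin{lem}\label{recognize}
Consider a normal crystal structure on $\bB_1\times\bB_2$ in which weights
add, the $\eps_i$ are given by \eqref{eps-tensor}, and each $i$-string lies in
a product of two $i$-strings. Then it is that of $\bB_1\otimes\bB_2$.
\end{lem}

\begin{proof}
Take a product of two $i$-strings, the first with $l+1$ elements. At the
position $(k_1,k_2)$, the weight determines $k_1+k_2$, and \eqref{eps-tensor}
reads $\eps_i=k_1+\max\{0,k_1+k_2-l\}$. Hence an element of the product is
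determined by $\wt$ and $\eps_i$. In both structures $e_i\bb$ is $0$ if
$\eps_i(\bb)=0$, and otherwise it is the element of the same product with
invariants $\wt(\bb)+\alp_i$ and $\eps_i(\bb)-1$.
\end{proof}

\subsection{Closed families}
A family of normal crystals $\bB(\lam)$ of highest weights $\lam\in\Lam^+$ is
\emph{closed} if $\bB(\lam_1+\lam_2)$ embeds in
$\bB(\lam_1)\otimes\bB(\lam_2)$ for all $\lam_1,\lam_2$. For adjoint $G$,
Joseph proved that Kashiwara's crystals form the only such family
(\cite{J}, 6.4.21). This explains the interest of the notion, but it plays no
part in our proofs.

\section{Preliminaries on the affine Grassmannian}

\subsection{Orbits}\label{orbits}
Put $\cO=\CC[[t]]$, $\cK=\CC((t))$ and $\Gr=\Gr_G=G(\cK)/G(\cO)$, regarded as
a reduced ind-scheme. A coweight $\mu$ gives an element $t^\mu\in T(\cK)$. We
often use the same symbol for an element of $G(\cK)$ and for its class in
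$\Gr$. Set
$$\Gr^\lam=G(\cO)t^\lam\quad(\lam\in\Lam^+),\qquad
S^\mu=N(\cK)t^\mu\quad(\mu\in\Lam).$$
We take for granted the Cartan and Iwasawa decompositions, in the following
standard form (cf.\ \cite{BD}, \cite{BR}, \cite{Z}).

\begin{enumerate}
\item[(A)] The $\Gr^\lam$ are subvarieties which partition $\Gr$. The group
$G(\cO)$ acts on $\Gr^\lam$ through a connected algebraic group $G(\cO/t^n)$.
The stabilizer of $t^\lam$ is an extension of a parabolic subgroup by a
unipotent group, so it is connected. The tangent space at $t^\lam$ is the sum
of the spaces $\mathfrak g_\beta\otimes\cO/t^{\la\lam,\beta\ra}$ over the
positive roots $\beta$. Hence $\dim\Gr^\lam=2\la\lam,\rc\ra$, and the subset
$N(\cO)t^\lam$ of $S^\lam$ is open in $\Gr^\lam$.

\item[(B)] Let $P\supset B$ be a parabolic subgroup with Levi factor
$M\supset T$. The map $\Gr_P\to\Gr$ is bijective, and it is a locally closed
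embedding on each connected component. A subvariety of $\Gr$ meets only
finitely many of these pieces. Thus $\Gr_P\to\Gr_M$ defines an
$M(\cK)$-equivariant map of sets $\Gr\to\Gr_M$, which is a morphism on each
piece. For $P=B$ the pieces are the $S^\mu$.

\item[(C)] The map $n\mapsto t^\mu n$ is an isomorphism from
$\ker(N(\CC[t^{-1}])\to N)$ onto $S^\mu$. In particular, each $x\in S^\mu$ has
a representative $s(x)\in N(\cK)t^\mu\subset G(\cK)$ which depends
algebraically on $x\in S^\mu$.
\end{enumerate}

\subsection{Levi subgroups of semisimple rank one}
For $i\in I$ let $P_i=N_iM_i$ be the standard parabolic subgroup whose Levi
factor $M_i$ has the roots $\pm\alp_i^\vee$. Let $u_i:\mathbb G_a\to N$ be the
root subgroup of $\alp_i^\vee$, and let $r_i:\Gr\to\Gr_{M_i}$ be the map given
by (B). For $\nu\in\Lam$ with $\la\nu,\alp_i^\vee\ra\geq0$ we put
$$S_i^\nu=r_i^{-1}(\Gr_{M_i}^\nu).$$
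These sets are locally closed and $P_i(\cO)$-stable, and they partition $\Gr$.
Any point of $S^\mu$ can be written as
\begin{equation}\label{param}
x=n\,u_i(c)\,t^\mu,\qquad n\in N_i(\cK),\quad c\in\cK,
\end{equation}
and then $r_i(x)=u_i(c)t^\mu$. In particular $S^\mu=r_i^{-1}(S^\mu_{M_i})$,
where $S^\mu_{M_i}=u_i(\cK)t^\mu\subset\Gr_{M_i}$.

\begin{lem}\label{rank-one}
\begin{enumerate}
\item The point \eqref{param} lies in $S_i^\nu$ for
$\nu=\mu+\eps_i(x)\alp_i$, where
$$\eps_i(x):=\max\{0,\ -\la\mu,\alp_i^\vee\ra,\ -\val c\}.$$
\item The intersection $S^\mu_{M_i}\cap\Gr^\nu_{M_i}$ is non-empty exactly
when $\mu=\nu-k\alp_i$ for an integer $0\leq k\leq\la\nu,\alp_i^\vee\ra$. It
is then irreducible, of codimension $k$ in $\Gr_{M_i}^\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $m=\la\mu,\alp_i^\vee\ra$ and $l=\la\nu,\alp_i^\vee\ra$. Suppose that
$u_i(c)t^\mu\in M_i(\cO)t^\nu M_i(\cO)$. Every character of $M_i$ is then
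orthogonal to $\nu-\mu$, so $\nu-\mu=k\alp_i$ with $k=(l-m)/2$. The image of
$u_i(c)t^\mu$ in the adjoint group $PGL(2,\cK)$ is represented by
$$\begin{pmatrix}t^m&c\\0&1\end{pmatrix}.$$
This matrix has elementary divisors $t^a$ and $t^{m-a}$, where
$a=\min\{0,m,\val c\}$. So $l=m-2a$ and $k=-a$, which proves (1).

For $\mu=\nu-k\alp_i$, the intersection in (2) is therefore the set of
$c\in\cK/t^{l-2k}\cO$ with $\max\{0,2k-l,-\val c\}=k$. This condition forces
$0\leq k\leq l$. It means $\val c\geq-k$ if $k\in\{0,l\}$, and $\val c=-k$
otherwise. In both cases we get a non-empty open subset of
$t^{-k}\cO/t^{l-2k}\cO\simeq\mathbb A^{l-k}$, whereas
$\dim\Gr^\nu_{M_i}=l$.
\end{proof}

\subsection{Maps to a homogeneous space}
By (A), the next lemma applies to the orbits $\Gr^\lam$ and $\Gr_{M_i}^\nu$.

\begin{lem}\label{homog}
Let $H'\subset H$ be connected algebraic groups, $Y$ an irreducible
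$H$-variety and $q:Y\to H/H'$ an equivariant morphism. If $A\subset H/H'$ is
an irreducible subvariety of codimension $k$, then $q^{-1}(A)$ is irreducible
of codimension $k$ in $Y$, and $H\cdot q^{-1}(A)=Y$.
\end{lem}

\begin{proof}
An equivariant morphism to $H/H'$ is flat by generic flatness, so all its base
changes are open. Also, an open surjection with irreducible target and
irreducible fibers has irreducible source. Let $F$ be the fiber of $q$ over
the base point. The action map $H\times F\to Y$ is a base change of
$H\to H/H'$, so $F$ is irreducible. The fibers of $q^{-1}(A)\to A$ are
translates of $F$, so $q^{-1}(A)$ is irreducible of dimension
$\dim A+\dim F$. The last assertion holds because $H\cdot A=H/H'$.
\end{proof}

\section{The crystals $\bB^G(\lam)$}

Here we recall the construction of \cite{BG} and formulate the results to be
proved.

\subsection{The cycles and the operators}
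For $\lam\in\Lam^+$ and $\mu\in\Lam$, let $\bB^G(\lam)_\mu$ be the set of
irreducible components of $S^\mu\cap\Gr^\lam$ of dimension
$\la\lam+\mu,\rc\ra$. We identify each of them with its closure in $\Gr^\lam$
and assign to it the weight $\mu$. Put
$\bB^G(\lam)=\bigsqcup_\mu\bB^G(\lam)_\mu$.

\begin{prop}\label{well-defined}
Let $\bb\in\bB^G(\lam)_\mu$ and $i\in I$. There is a unique pair $(\nu,C)$,
with $C$ an irreducible component of $S_i^\nu\cap\Gr^\lam$, such that
$\bb=\ol{C\cap S^\mu}$. Moreover, $\dim C=\la\lam+\nu,\rc\ra$.
\end{prop}

With this $C$, and with the empty set read as $0$, one defines
\begin{equation}\label{operators}
e_i\bb=\ol{C\cap S^{\mu+\alp_i}},\qquad f_i\bb=\ol{C\cap S^{\mu-\alp_i}}.
\end{equation}
These are the operators of \cite{BG}, Sect.~3.3. There $\bb$ is encoded by the
pair $(C,\,S^\mu_{M_i}\cap\Gr^\nu_{M_i})$, and the operators keep $C$ and
shift $\mu$.

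\begin{thm}[\cite{BG}, Theorem 3.1]\label{main}
\begin{enumerate}
\item The operators \eqref{operators} make $\bB^G(\lam)$ a normal crystal.
\item It is a highest weight crystal, with highest weight $\lam$.
\item The family $(\bB^G(\lam))_{\lam\in\Lam^+}$ is closed.
\end{enumerate}
\end{thm}

\subsection{Convolution}
For $\lam_1,\lam_2\in\Lam^+$ consider the $G(\cO)$-stable subvariety
$$\Gr^{\lam_1}\star\Gr^{\lam_2}=
\{(gG(\cO),y)\mid gG(\cO)\in\Gr^{\lam_1},\ g^{-1}y\in\Gr^{\lam_2}\}
\subset\Gr\times\Gr,$$
and let $\pi$ be its projection to the second factor. Write
$\bC^G(\lam_1,\lam_2)_\lam$ for the set of irreducible components of
$\pi^{-1}(\Gr^\lam)$ of dimension $\la\lam_1+\lam_2+\lam,\rc\ra$.
Theorem~\ref{main}(3) will be deduced from the following sharper statement.

\begin{thm}[\cite{BG}, Theorem 3.2]\label{tensor}
There is a canonical isomorphism of crystals
$$\bB^G(\lam_1)\otimes\bB^G(\lam_2)\simeq
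\bigsqcup_{\lam\in\Lam^+}\bC^G(\lam_1,\lam_2)_\lam\times\bB^G(\lam),$$
in which the sets $\bC^G(\lam_1,\lam_2)_\lam$ serve only to index copies of
$\bB^G(\lam)$.
\end{thm}

\subsection{Relation to earlier proofs}
In \cite{BG}, Theorem~\ref{main}(2) is obtained by turning the cycles into a
basis of an irreducible representation of the dual group and comparing this
basis with the isotypic filtrations for Levi subgroups. This requires the
geometric Satake equivalence and its compatibility with restriction to Levi
subgroups (\cite{MV}, \cite{BD}). The method is developed further in
\cite{BKK} and \cite{BGL}. The latter paper also treats crystals of cycles in
convolution varieties, and identifies them with tensor products by using the
path model. The approaches of \cite{GL}, \cite{Kam1} and \cite{XZ} (see also
\cite{W}) first parametrize the cycles by a combinatorial model. They give
explicit information about the cycles which our proof does not give.

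Several ingredients below are borrowed. The reduction to $M_i$, the two ways
of listing cycles in a convolution variety and the use of a rank one
computation for the tensor rule all come from \cite{BG}. The closest precedent
for our main step is the work of Baumann and Gaussent (\cite{BaG}, Sect.~4),
who express the crystal operators through the action of root subgroups on
cycles and relate $\eps_i$ to stability under such subgroups. Sweeping out a
subvariety by minimal parabolic subgroups is a classical device
(cf.\ \cite{RS}). What we add is the use of stability to prove the highest
weight property. We also define the crystal before the dimensions of the
cycles are known, so that the highest weight property computes them.

\section{Proof of Theorem~\ref{main}(1) and (2)}

\subsection{The set $\bB(X)$}\label{BX}
Let $X$ be a non-empty variety on which $G(\cO)$ acts through some
$G(\cO/t^n)$, and let $\pi:X\to\Gr$ be an equivariant morphism. We will need
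the cases $X=\Gr^\lam$ and $X=\Gr^{\lam_1}\star\Gr^{\lam_2}$. The sets
$X^\mu=\pi^{-1}(S^\mu)$ form a finite partition of $X$ into subvarieties. For
each $i$, so do the sets $X_i^\nu=\pi^{-1}(S_i^\nu)$.

For an irreducible subvariety $Z\subset X$, let $\wt(Z)$ be the coweight $\mu$
for which $Z\cap X^\mu$ is dense in $Z$, and put
$$\delta(Z)=\dim Z-\la\wt(Z),\rc\ra.$$
The function $\delta$ takes finitely many values. Let $d(X)$ be the largest
one, and let $\bB(X)$ be the set of closed irreducible $Z\subset X$ with
$\delta(Z)=d(X)$. Thus $\dim X^\mu\leq d(X)+\la\mu,\rc\ra$, and $\bB(X)$
consists of the closures of those components of the $X^\mu$ which attain this
bound. In particular $\bB(X)$ is finite and non-empty. For $\bb\in\bB(X)$ and
$Z$ irreducible, maximality gives
\begin{equation}\label{maximal}
\bb\subset\ol Z\ \text{ and }\ \wt(\bb)=\wt(Z)
\quad\Longrightarrow\quad\bb=\ol Z.
\end{equation}

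\subsection{Strings}
By an \emph{$i$-block} we mean an irreducible $M_i(\cO)$-stable subvariety $C$
of some $X_i^\nu$. Apply Lemmas~\ref{rank-one}(2) and~\ref{homog} to
$r_i\circ\pi:C\to\Gr_{M_i}^\nu$. They show that $C$ is the disjoint union of
its \emph{slices}
$$C_k=C\cap X^{\nu-k\alp_i},\qquad 0\leq k\leq l=\la\nu,\alp_i^\vee\ra,$$
that $C_k$ is irreducible of codimension $k$ in $C$, and that
$M_i(\cO)\cdot C_k=C$. Since $\la\alp_i,\rc\ra=1$, we have
$\delta(C_k)=\delta(C)$ for all $k$. So if $\delta(C)=d(X)$, then
$$\sigma(C)=(\ol{C_0},\dots,\ol{C_l})$$
is a sequence of elements of $\bB(X)$. It does not change when $C$ is replaced
by a non-empty $M_i(\cO)$-stable open subset. Indeed, such a subset is again
an $i$-block, so its slices are non-empty open subsets of the $C_k$.

\begin{prop}\label{strings}
The sequences $\sigma(C)$ are the $i$-strings of a normal crystal structure on
$\bB(X)$. Each of them comes from an irreducible component $C$ of some
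$X_i^\nu$. For $\bb\in\bB(X)$ the following hold.
\begin{enumerate}
\item One has $\eps_i(\bb)=\eps_i(\pi(x))$ for $x$ in a dense open subset of
$\bb$.
\item If $e_i\bb=0$, then $\bb$ is $M_i(\cO)$-stable.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bb\in\bB(X)$ have weight $\mu$. Choose $\nu$ such that
$\bb\cap X^\mu\cap X_i^\nu$ is dense in $\bb$, and an irreducible component
$C$ of $X_i^\nu$ containing this set. As $M_i(\cO)$ is connected, $C$ is an
$i$-block. By \eqref{maximal} we have $\bb=\ol{C\cap X^\mu}$. Hence
$\delta(C)=d(X)$ and $\bb$ occurs in $\sigma(C)$.

If $\bb$ also occurs in $\sigma(C')$, then
\begin{equation}\label{sweep}
\ol C=\ol{M_i(\cO)\cdot\bb}=\ol{C'}.
\end{equation}
So $C\cap C'$ is open and dense in both blocks, and $\sigma(C)=\sigma(C')$.
Thus the sequences partition $\bB(X)$, and they have the weights and lengths
required in Sect.~\ref{crystals}. Assertion (1) holds because
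$\eps_i\circ\pi=k$ on $C_k$, by Lemma~\ref{rank-one}(1). Assertion (2) holds
because $\ol{C_0}=\ol C$.
\end{proof}

\subsection{The case of an orbit}\label{orbit-case}
Take $X=\Gr^\lam$, and let $\bb\in\bB(X)$ be killed by all the $e_i$. We claim
that $\bb=\Gr^\lam$. If $I$ is empty, then $\Gr^\lam$ is a point. Otherwise,
consider the stabilizer of $\bb$, a closed subgroup of the connected group
$G(\cO/t^n)$. By Proposition~\ref{strings}(2), its Lie algebra contains
$\operatorname{Lie}(M_i)\otimes\cO/t^n$ for every $i$. These subalgebras
generate $\operatorname{Lie}(G)\otimes\cO/t^n$. So $\bb$ is $G(\cO)$-stable,
and the claim follows.

By Sect.~\ref{crystals}, $\bB(\Gr^\lam)$ is therefore a highest weight crystal
whose highest element is $\Gr^\lam$ itself. By (A), this element has weight
$\lam$ and dimension $2\la\lam,\rc\ra$. Consequently
\begin{equation}\label{estimate}
d(\Gr^\lam)=\la\lam,\rc\ra,\qquad
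\dim(S^\mu\cap\Gr^\lam)\leq\la\lam+\mu,\rc\ra,\qquad
\bB(\Gr^\lam)=\bB^G(\lam).
\end{equation}

Now Proposition~\ref{strings} provides the component $C$ of
Proposition~\ref{well-defined}. It is unique by \eqref{sweep}, and its
dimension is given by $\delta(C)=\la\lam,\rc\ra$. The operators
\eqref{operators} are the moves along $\sigma(C)$, that is, the crystal
operators of $\bB(\Gr^\lam)$. This proves Proposition~\ref{well-defined} and
parts (1) and (2) of Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{tensor} and of Theorem~\ref{main}(3)}

\subsection{Decomposition of $\bB(X)$}
Let $X$ be as in Sect.~\ref{BX}. Denote by $\bC(X)_\lam$ the set of
irreducible components of $\pi^{-1}(\Gr^\lam)$ of dimension
$d(X)+\la\lam,\rc\ra$.

\begin{prop}\label{decomposition}
The map $(D,\bb)\mapsto\ol{D\cap\pi^{-1}(\bb)}$ is an isomorphism of crystals
$$\bigsqcup_{\lam\in\Lam^+}\bC(X)_\lam\times\bB^G(\lam)\simeq\bB(X).$$
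\end{prop}

\begin{proof}
Any irreducible component $D$ of $\pi^{-1}(\Gr^\lam)$ is $G(\cO)$-stable. For
an irreducible subvariety $A\subset\Gr^\lam$ put $D_A=D\cap\pi^{-1}(A)$. By
Lemma~\ref{homog}, $D_A$ is irreducible of weight $\wt(A)$, and
$$\delta(D_A)=\bigl(\dim D-\la\lam,\rc\ra\bigr)+
\bigl(\delta(A)-\la\lam,\rc\ra\bigr).$$
The first summand is $\delta(D)\leq d(X)$, and the second one is at most $0$
by \eqref{estimate}. Hence, for $A$ closed in $\Gr^\lam$, we have
$\ol{D_A}\in\bB(X)$ if and only if $D\in\bC(X)_\lam$ and $A\in\bB^G(\lam)$. In
particular our map is well defined.

Given $Z\in\bB(X)$, choose $\lam$ and $D$ such that $Z\cap D$ is dense in $Z$,
and let $A$ be the closure of $\pi(Z\cap D)$ in $\Gr^\lam$. Then $Z=\ol{D_A}$
by \eqref{maximal}, so the map is surjective. It is injective because
$\ol{D_A}$ determines in turn $\lam$, the set
$D_A=\ol{D_A}\cap\pi^{-1}(\Gr^\lam)$, and then $A=\pi(D_A)$ and
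$D=G(\cO)\cdot D_A$. Finally, if $C$ is an $i$-block in $\Gr^\lam$, then $D_C$
is an $i$-block in $X$ with slices $D_{C_k}$, and $D_{C_k}$ is dense in
$D_{\ol{C_k}}$. So strings go to strings.
\end{proof}

\subsection{Cycles in the convolution variety}
From now on $X=\Gr^{\lam_1}\star\Gr^{\lam_2}$. The representatives given by
(C) define a bijection
$$\Phi:\Gr^{\lam_1}\times\Gr^{\lam_2}\to X,\qquad
\Phi(x_1,x_2)=(x_1,\,s(x_1)x_2).$$
It maps each of the finitely many non-empty products
$(S^{\mu_1}\cap\Gr^{\lam_1})\times(S^{\mu_2}\cap\Gr^{\lam_2})$ isomorphically
onto a subvariety of $X^{\mu_1+\mu_2}$. Every irreducible subvariety of $X$
has a dense open subset in exactly one of these images. So \eqref{estimate}
shows that $d(X)=\la\lam_1+\lam_2,\rc\ra$ and that we have a bijection
\begin{equation}\label{product}
\bB^G(\lam_1)\times\bB^G(\lam_2)\to\bB(X),\qquad
(\bb_1,\bb_2)\mapsto\bb_1\star\bb_2:=\ol{\Phi(\bb_1^\circ\times\bb_2^\circ)},
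\end{equation}
under which weights add. Here $\bb^\circ=\bb\cap S^{\wt(\bb)}$. This set is
stable under the connected group $B(\cO)$, so \eqref{product} does not depend
on the choice of the representatives $s(x)$.

\begin{prop}\label{product-crystal}
The bijection \eqref{product} is an isomorphism of crystals
$\bB^G(\lam_1)\otimes\bB^G(\lam_2)\simeq\bB(X)$.
\end{prop}

\begin{proof}
Fix $i$, $\bb_1$ and $\bb_2$. We check the two remaining conditions of
Lemma~\ref{recognize}.

\smallskip
\emph{The function $\eps_i$.} For $j=1,2$ put $\mu_j=\wt(\bb_j)$ and
$m_j=\la\mu_j,\alp_i^\vee\ra$. Take $x_j\in\bb_j^\circ$ and write
$s(x_j)=n_ju_i(c_j)t^{\mu_j}$ with $n_j\in N_i(\cK)$. For $a\in\CC$ and
$\tau\in T$, the point $x_2'=u_i(a)\tau x_2$ also lies in $\bb_2^\circ$. The
point $s(x_1)x_2'$ has the form \eqref{param}, with $\mu=\mu_1+\mu_2$ and
$$c=c_1+t^{m_1}\bigl(a+\alp_i^\vee(\tau)c_2\bigr).$$
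For $(a,\tau)$ in a dense open subset of $\CC\times T$ the leading terms do
not cancel, that is, $\val c=\min\{\val c_1,\,m_1,\,m_1+\val c_2\}$. Then
Lemma~\ref{rank-one}(1) gives
\begin{align*}
\eps_i(s(x_1)x_2')
&=\max\{0,\,-m_1-m_2,\,-\val c_1,\,-m_1,\,-m_1-\val c_2\}\\
&=\max\{\eps_i(x_1),\ \eps_i(x_2)-m_1\}.
\end{align*}
Also $\eps_i(x_2')=\eps_i(x_2)$, because $B$ preserves all the $S^\mu$ and
$S_i^\nu$. The pair $(x_1,x_2)$ lies in the closure of the set of these pairs
$(x_1,x_2')$. So the equality
$$\eps_i(\pi\Phi(x_1,x_2))=\max\{\eps_i(x_1),\ \eps_i(x_2)-m_1\}$$
holds on a dense subset of $\bb_1^\circ\times\bb_2^\circ$. By
Proposition~\ref{strings}(1), $\eps_i(\bb_1\star\bb_2)$ is given by
\eqref{eps-tensor}.

\smallskip
\emph{The strings.} Let $C^j$ be the component of
$S_i^{\nu_j}\cap\Gr^{\lam_j}$ which gives the $i$-string of $\bb_j$. It is
stable under the connected group $P_i(\cO)$. For $h\in M_i(\cO)$ we have
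$$h\cdot\Phi(x_1,x_2)=\Phi(hx_1,h'x_2),\qquad
h'=s(hx_1)^{-1}h\,s(x_1)\in P_i(\cK)\cap G(\cO)=P_i(\cO).$$
Hence the constructible set $Y=\Phi(C^1\times C^2)$ is $M_i(\cO)$-stable.

Let $\sigma(C)$ be the $i$-string of $\bb_1\star\bb_2$. The set $Y$ contains a
dense subset of one slice of $C$. Being $M_i(\cO)$-stable, it contains a dense
subset of $C$. Replacing $C$ by the interior of $Y\cap C$ in $C$, we may
assume that $C\subset Y$. Each slice $C_k$ then has a dense subset in one of
the finitely many varieties $\Phi(C^1_{k_1}\times C^2_{k_2})$, and
\eqref{maximal} gives $\ol{C_k}=\ol{C^1_{k_1}}\star\ol{C^2_{k_2}}$. So
$\sigma(C)$ lies in the image of $\sigma(C^1)\times\sigma(C^2)$.
\end{proof}

\subsection{End of the proofs}
Since $d(X)=\la\lam_1+\lam_2,\rc\ra$, we have
$\bC(X)_\lam=\bC^G(\lam_1,\lam_2)_\lam$. Thus
Propositions~\ref{decomposition} and~\ref{product-crystal} together give
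Theorem~\ref{tensor}.

By \eqref{eps-tensor}, the element $\bb_{\lam_1}\otimes\bb_{\lam_2}$ is killed
by all the $e_i$. So it is the highest element of one of the copies of some
$\bB^G(\lam)$ in Theorem~\ref{tensor}, and comparing weights gives
$\lam=\lam_1+\lam_2$. This copy provides the embedding required in
Theorem~\ref{main}(3). \qed

\subsection{The order of the factors}\label{order}
Passing to the convention of \cite{BG} for $\otimes$ exchanges $\lam_1$ and
$\lam_2$. This does not affect Theorem~\ref{main}. To get
Theorem~\ref{tensor} in that convention, we need a canonical bijection
$\bC^G(\lam_1,\lam_2)_\lam\simeq\bC^G(\lam_2,\lam_1)_\lam$. We recall the one
from \cite{Kam2}, Sect.~3.3.

By Lemma~\ref{homog}, intersection with the fiber over $t^\lam$ identifies the
components of $\pi^{-1}(\Gr^\lam)$ with those of
$$F(\lam_1,\lam_2)=\{gG(\cO)\in\Gr^{\lam_1}\mid g^{-1}t^\lam\in\Gr^{\lam_2}\},$$
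and lowers dimensions by $\dim\Gr^\lam$. Let $\psi$ be a Chevalley involution
of $G$ acting on $T$ by inversion. The map $g\mapsto\psi(g)^{-1}$ preserves
every double coset of $G(\cO)$. For $g'=t^\lam\psi(g)$ we have
$g'=\psi(g^{-1}t^\lam)^{-1}$ and $(g')^{-1}t^\lam=\psi(g)^{-1}$. So the
involution $g\mapsto g'$ induces an isomorphism
$F(\lam_1,\lam_2)\simeq F(\lam_2,\lam_1)$. The resulting bijection on
components is independent of $\psi$, since two choices differ by conjugation
by an element of the connected group $T$.

\end{document}
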